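\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Avoiding Powers Greedily Over a Finite Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Fac}{\operatorname{Fac}}

\begin{document}
\maketitle

\begin{abstract}
The lexicographically least infinite overlap-free binary word is a fixed point of a morphism once six letters are removed. We show that nothing of the kind happens for squarefree words over three letters or cubefree words over two. Whatever prefix is prescribed, no suffix of the least word is generated by iterating a morphism, is a morphic image of a recurrent fixed point, or is a recurrent automatic word. The last two statements hold for every finite alphabet and every exponent $\alpha \geq 2$, except for two letters and $\alpha \leq 7/3$. The reason is a conflict between recurrence and bounded backtracking. We also show that, for real $\alpha > 2$, the least $\alpha$-power-free word over the natural numbers uses infinitely many letters if and only if it has a recurrent suffix, and that it always uses at least $\lfloor \alpha \rfloor - 1$ letters. We do not exclude morphic words that have no recurrent suffix.
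\end{abstract}

\section{Introduction}

Much of combinatorics on words is about avoiding repetitions, such as the \emph{square} \texttt{murmur} or the \emph{overlap} \texttt{alfalfa}. Thue showed that squares can be avoided forever with three letters, and overlaps with two \cite{Berstel}. His words are obtained by iterating morphisms. A computer would more naturally try the letters in increasing order and back up when it gets stuck. For squares over $\{0,1,2\}$, this search converges to the lexicographically least infinite squarefree word,
\[ 010201202101201020120210201021012010201202101201021012\cdots. \]
Allouche and Shallit \cite[Open Problem 1.10.2]{AS} asked for a better description of this word, and the obvious question is whether a morphism produces it \cite[A085794]{OEIS}. Guay-Paquet and Shallit \cite{GPS} asked whether the backtracking is bounded.

In other settings, such descriptions do exist. Allouche, Currie and Shallit \cite{ACS} proved that the least overlap-free binary word is $001001\overline{\mathbf t}$, where $\overline{\mathbf t}$ is the complement of the Thue--Morse word, and that prescribing a prefix still leads to a suffix of $\overline{\mathbf t}$. Over $\N$, where no backtracking is needed, the least squarefree and overlap-free words are fixed points of morphisms \cite{GPS}. Related descriptions are known for many fractional powers \cite{RS,PR} and for squares with certain prefixes \cite{Berera}. They often begin with a transient, which for the prefix $1$ has length 5177. So it is suffixes that have to be considered, and no finite computation can rule out a description of this kind.

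We prove that no suffix of the word displayed above is generated by iterating a morphism. Nor is any suffix a morphic image of a recurrent fixed point, or a recurrent word of linear complexity. The same holds with any prescribed prefix, and for the least cubefree binary word. In fact the last two statements hold over every finite alphabet and for every exponent $\alpha \geq 2$, except for binary words with $\alpha \leq 7/3$ (Theorem~\ref{main}). So the situation found in \cite{ACS} is the exception.

The proof has two halves. In Section~\ref{recurrent} we show that recurrence conflicts with bounded backtracking. Roughly, each return of a long prefix forces an almost complete power to start at the very first position, and only finitely many can start there. In Sections~\ref{escape} and~\ref{least} we show that a least word of low complexity must behave as if its backtracking were bounded. Section~\ref{more} turns to another question from \cite{GPS}: whether the greedy algorithm needs infinitely many letters to avoid fractional powers.

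These results do not settle the two questions above completely. The least ternary squarefree word could still be morphic, or need only bounded backtracking. Section~\ref{further} says what would then have to happen.

\section{Notation}

We write $\Sigma_k = \{0,\ldots,k-1\}$ and number positions from 0. The factor of $w$ in positions $i,\ldots,j-1$ is $w[i..j)$, and the suffix starting at position $i$ is $w[i..]$. Infinite words are right-infinite unless we say otherwise.

The set of factors of $w$ is $\Fac(w)$, and the \emph{complexity} $C_w(n)$ is the number of factors of length $n$. An infinite word is \emph{recurrent} if each factor occurs infinitely often, and \emph{uniformly recurrent} if each factor occurs with bounded gaps. A factor is \emph{right special} (resp., \emph{left special}) if it is followed (resp., preceded) in $w$ by two different letters. The difference $C_w(n+1) - C_w(n)$ is at least the number of right special factors of length $n$. If $w$ is recurrent, it is also at least the number of left special ones.

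A \emph{minimal language} is the set of factors of a uniformly recurrent word. By compactness, every infinite set of words over a finite alphabet that is closed under taking factors contains a minimal language.

An \emph{exponent} $\alpha$ is a real number $a \geq 2$ or a symbol $a^+$, with $a < a^+ < a'$ for all real $a' > a$. Put
\[ \ell(p) = \lceil ap \rceil \quad \text{if } \alpha = a, \qquad \ell(p) = \lfloor ap \rfloor + 1 \quad \text{if } \alpha = a^+. \]
A \emph{power of period $p$} is a word of length $\ell(p)$ with period $p$, and a word is \emph{$\alpha$-free} if it contains no power. Thus $2$-free means squarefree and $2^+$-free means overlap-free. We have $\ell(p) \geq 2p$ and $\ell(p+1) \geq \ell(p) + 2$. We call $\alpha$ \emph{large} if it is neither $2$ nor $2^+$; then $\ell(p) - 2p \to \infty$.

For an infinite $\alpha$-free word $\z$ and $p \geq 1$, let $m_\z(p)$ be the length of the longest common prefix of $\z$ and $\z[p..]$. It is finite, since $\z$ is not periodic. We measure how quickly the prefixes of $\z$ come back by
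\[ \rho(\z) = \liminf_{p \to \infty} \frac{p}{m_\z(p)} \in [0,\infty]. \]

If a morphism $h$ maps the letter $c$ to a word starting with $c$, and $|h^i(c)| \to \infty$, then $h^\omega(c)$ denotes the fixed point generated by iteration. An infinite word $g(h^\omega(c))$, where $g$ and $h$ are morphisms over finite alphabets, is \emph{morphic}. We use two words of Thue \cite{Berstel}. The fixed point $\mathbf t = 0110\cdots$ of $0 \mapsto 01$, $1 \mapsto 10$ is overlap-free and does not contain $00100$. The fixed point $\mathbf v = 012021012102\cdots$ of $0 \mapsto 012$, $1 \mapsto 02$, $2 \mapsto 1$ is squarefree and does not contain $010$.

\section{Backtracking and local irreducibility}

Suppose the word $v$ has an infinite $\alpha$-free extension over $\Sigma_k$, and let $\w$ be the lexicographically least one. The backtracking algorithm explores every $\alpha$-free word that begins with $\w[0..n)\,c$, where $n \geq |v|$ and $c < \w[n]$. We say that $\w$ has \emph{bounded backtracking} if there is a $D$ such that all these words have length less than $n + D$.

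We will work with a weaker property. It is modelled on irreducibility \cite{GPS}, but it compares a word only with words that look locally the same.

\begin{definition}\label{def}
An infinite $\alpha$-free word $\z$ over a finite ordered alphabet is \emph{locally irreducible} if there are $N \geq D \geq 1$ such that the following holds for all $n \geq N$. If $x$ is an $\alpha$-free word of length $n + D$ that begins with $\z[0..n)$, and all factors of $x$ of length $D$ are factors of $\z$, then $x[n] \geq \z[n]$.
\end{definition}

A least word with bounded backtracking is clearly locally irreducible. The next lemma is where the finiteness of the alphabet enters.

\begin{lemma}\label{finite}
Let $\w$ be an infinite $\alpha$-free word over a finite alphabet, and let $D \geq 1$. There are only finitely many $p$ such that the prefix of $\w$ of length $\ell(p) - D$ has period $p$.
\end{lemma}

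\begin{proof}
Otherwise there are two such periods $p > D$ and $p' \geq \ell(p)$ with $\w[p-D..p) = \w[p'-D..p')$. Since $\ell(p') - D - p' \geq \ell(p) - D$, the prefix of length $\ell(p) - D$ occurs again at position $p'$. There it is preceded by $\w[p-D..p)$, and together they form a power of period $p$.
\end{proof}

\begin{lemma}\label{suffix}
Let $\w = u\z$ be an infinite $\alpha$-free word over a finite alphabet, and let $D \geq 1$.
\begin{enumerate}[(a)]
\item For all large $n$, if $x$ is an $\alpha$-free word of length $n + D$ that begins with $\z[0..n)$, then $ux$ is $\alpha$-free.
\item If $\w$ is locally irreducible, then so is $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A power in $ux$ would start at a position $i < |u|$ and end among the last $D$ letters. Its period $p$ would satisfy $\ell(p) > n$, and the prefix of $\w[i..]$ of length $\ell(p) - D$ would have period $p$. For large $n$ this contradicts Lemma~\ref{finite}, which proves (a).

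For (b), take the same $D$ as for $\w$, and let $x$ be as in Definition~\ref{def} with $n$ large. Then $ux$ is $\alpha$-free by (a), and its factors of length $D$ are factors of $\w$. Hence $x[n] \geq \z[n]$.
\end{proof}

\section{Recurrence without much backtracking}\label{recurrent}

We need one fact about shortest powers. It is well known for squares; see \cite{Shur}.

\begin{lemma}\label{cyclic}
Let $P$ be a power of period $q$ that contains no power of smaller period. Then the two-sided periodic extension $y$ of $P$ contains no power of period less than $q$.
\end{lemma}

\begin{proof}
Suppose it does, and let $r < q$ be the least such period. If $r \leq q/2$, then $\ell(r) \leq \ell(q) - 2(q-r) \leq \ell(q) - q$, and every factor of $y$ of this length occurs in $P$. So $r > q/2$.

Index $y$ so that $y[i] = y[i+r]$ for $0 \leq i < \ell(r) - r$. For these $i$ we get $y[i+r] = y[i+q]$. So $y$ has a factor with period $q - r < r$ and length $\ell(r) - r + (q-r) \geq \ell(q-r)$. This contradicts the choice of $r$.
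\end{proof}

Call $p$ a \emph{record} of $\z$ if $m_\z(p) > m_\z(p')$ whenever $1 \leq p' < p$. A recurrent $\alpha$-free word has infinitely many records, and $m_\z(p) \to \infty$ along them.

\begin{lemma}\label{record}
Let $\z$ be recurrent and locally irreducible, with constants $N$ and $D$. Then $\alpha$ is not large. Furthermore, for each sufficiently large record $p$ there are integers $j$ and $d$ with
\[ 1 \leq j < N, \qquad 0 < d < p - m_\z(p) + N, \]
such that $\z[i+d] = \z[i]$ holds for $j \leq i \leq m_\z(p)$ but fails for $i = j - 1$.
\end{lemma}

\begin{proof}
Applying Definition~\ref{def} to prefixes of $\z[q..]$ shows that
\begin{equation}\label{up}
\z[q + m_\z(q)] > \z[m_\z(q)] \qquad \text{whenever } m_\z(q) \geq N.
\end{equation}

Let $p$ be a large record, put $m = m_\z(p)$, and let $x$ be the prefix of length $p + m + D$ of $\z[0..p)\,\z$. The word $x$ agrees with $\z$ on its first $p+m$ letters, and its next letter is smaller by \eqref{up}. Since $m \geq D$, its factors of length $D$ are factors of $\z$. Therefore $x$ contains a power. Choose one, $x[\sigma..e)$, whose period $q$ is as small as possible. It is not a factor of $\z$, so
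\[ \sigma < p, \qquad p + m < e \leq p + m + D. \]
In particular $\ell(q) > m$, so $q$ tends to infinity with $p$.

Suppose first that $\sigma + q \leq p$. Then $\z[0..m+1)$, which occurs in $x$ at position $p$, also occurs at position $p - q$. The latter occurrence lies within the first $p + m$ letters, so it is an occurrence in $\z$. As $p$ is a record, we must have $q = p$ and $\sigma = 0$. But then the prefix of $\z$ of length $\ell(p) - D$ has period $p$, which Lemma~\ref{finite} forbids for large $p$.

So $r = \sigma + q - p$ is positive. The word $x[p..e) = \z[0..e-p)$ has period $q$ and length $\ell(q) - q + r$. Hence
\begin{equation}\label{mq}
m_\z(q) \geq \ell(q) - 2q + r.
\end{equation}

We claim that $m_\z(q) < N$. If not, let $y$ be the prefix of length $q + m_\z(q) + D$ of the periodic word $\z[0..q)^\omega$. It agrees with $\z$ on its first $q + m_\z(q)$ letters, and its next letter is smaller by \eqref{up}. Its factors of length $D$ occur in $x[\sigma..e)$, and hence in $\z$. So $y$ contains a power, and by Lemma~\ref{cyclic} this power has period at least $q$. Thus $q + m_\z(q) + D \geq \ell(q)$, which says that the prefix of $\z$ of length $\ell(q) - D$ has period $q$. Again Lemma~\ref{finite} forbids this, and the claim follows.

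By \eqref{mq}, we now have $\ell(q) - 2q + r < N$ for arbitrarily large $q$. So $\alpha$ is not large. We also get $r < N$ and $m < e - p < q + N$.

Put $d = p - q$, so that $d < p - m + N$. We have $x[\sigma..e-q) = x[p+r..e) = \z[r..e-p)$, and the left side lies within the first $p+m$ letters of $x$. Since $\sigma = r + d$, this gives
\[ \z[i+d] = \z[i] \qquad \text{for } r \leq i \leq m. \]
Here $d \neq 0$, because $m_\z(q) < N \leq m$. Also $d \geq -r > -N$, and a negative $d$ in this range would give $\z$ a factor of length about $m$ with period less than $N$. So $0 < d < p$. As $p$ is a record, the equality $\z[i+d] = \z[i]$ fails for some $i < r$. Let $j - 1$ be the largest such $i$.
\end{proof}

\begin{theorem}\label{conflict}
Let $\z$ be an infinite $\alpha$-free word that is recurrent and locally irreducible. Then $\alpha \in \{2, 2^+\}$, $C_\z(n)/n \to \infty$, and $\rho(\z) = \infty$.
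\end{theorem}

\begin{proof}
The first assertion is part of Lemma~\ref{record}. Every suffix of $\z$ is recurrent, has the same factors as $\z$, and is locally irreducible by Lemma~\ref{suffix}. So Lemma~\ref{record} applies to all the suffixes too.

Some value $j \geq 1$ occurs in Lemma~\ref{record} for infinitely many records. Then every prefix of $\z[j..]$ is a left special factor of $\z$. Repeating the argument with $\z[j..]$ in place of $\z$, and so on, we find infinitely many suffixes with this property. They are distinct, because $\z$ is not ultimately periodic. Hence $C_\z(n+1) - C_\z(n) \to \infty$, and so $C_\z(n)/n \to \infty$.

Now suppose $\rho(\z) < \infty$. Replacing $p$ by the least $p'$ with $m_\z(p') \geq m_\z(p)$ does not increase $p/m_\z(p)$, so this ratio tends to $\rho(\z)$ along some sequence of records. Pass to a subsequence on which $j$ is constant. The corresponding $d$ satisfy $m_{\z[j..]}(d) > m_\z(p) - N$, so they tend to infinity, and
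\[ \rho(\z[j..]) \leq \lim \frac{p - m_\z(p) + N}{m_\z(p) - N} = \rho(\z) - 1. \]
Repeating this step eventually gives a negative value of $\rho$, which is absurd.
\end{proof}

\begin{corollary}\label{back}
Let $\w$ be the least infinite $\alpha$-free word over $\Sigma_k$ with a given prefix, and suppose $\w$ has bounded backtracking. If $\alpha$ is large, then $\w$ has no recurrent suffix. If $\alpha \in \{2,2^+\}$, then every recurrent suffix $\z$ has $C_\z(n)/n \to \infty$ and $\rho(\z) = \infty$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{suffix} and Theorem~\ref{conflict}.
\end{proof}

\section{Escaping from a minimal language}\label{escape}

Call the pair $(k,\alpha)$ \emph{admissible} if $k \geq 3$, or if $k = 2$ and $\alpha > 7/3$. We show that for admissible pairs one can always leave a minimal language and continue forever. The order of the letters plays no role in this section.

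The method is to follow a fixed infinite word for as long as the language allows. It is due to Rukavicka \cite{Rukavicka}, and Case~1 below is essentially his argument. Petrova and Shur \cite{PS} had earlier continued cubefree words into the Thue--Morse word. We need a form of the argument that also covers ternary squares and all binary exponents above $7/3$.

\begin{lemma}\label{exit}
Let $(k,\alpha)$ be admissible, and let $Z$ be a minimal language of $\alpha$-free words over $\Sigma_k$. There are a word $s \in Z$ and an infinite word $\y$ over $\Sigma_k$, with first letter $b$, such that
\begin{enumerate}[(a)]
\item $sb \notin Z$;
\item $\xi\y$ is $\alpha$-free for every left-infinite word $\xi$ that ends with $s$ and has all its factors in $Z$;
\item some word $f$ occurs exactly once in $s\y$, and $f \in Z$ unless $\alpha$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case below we give an infinite $\alpha$-free word $\tau$ in which some word $f$ occurs exactly once. Since $f$ does not recur, not all prefixes of $\tau$ are in $Z$. Let $s$ be the longest one that is, and write $\tau = s\y$. Then (a) holds.

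For (b), write $\xi = \xi' s$, and suppose $\xi'\tau$ contains a power of period $p$. The power ends after $s$ and has $i \geq 1$ letters in $\xi'$. If $i \geq p$, then $sb$ also occurs $p$ places earlier, inside $\xi$, contrary to (a). So $i < p$, and
\begin{equation}\label{self}
\tau[p..p+j) = \tau[0..j), \qquad \text{where } j = \ell(p) - p - i \geq \ell(p) - 2p + 1 \geq 1.
\end{equation}
It remains to choose $\tau$ and rule this out.

\medskip\noindent\emph{Case 1: $k \geq 4$, or $k = 3$ and $\alpha \neq 2$.}
Let $f$ be a letter in $Z$. Let $\tau$ be $f$ followed by an infinite $\alpha$-free word over the other letters, namely a copy of $\mathbf v$ or of $\mathbf t$. Since $f$ does not recur, $\tau$ is $\alpha$-free and \eqref{self} is impossible.

\medskip\noindent\emph{Case 2: $k = 2$ and $\alpha > 7/3$.}
Here $\ell(p) > 7p/3$. Take
\[ \tau = 1100 \cdot \mathbf t[38..] = 1100100110100101\cdots, \]
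in which $f = 00100$ occurs only at position 2.

A power in $\tau$ must start at a position at most 3. If it starts at position 3, then its length is at most $2p+1$, as $\mathbf t$ is overlap-free, and so $p \leq 2$. If it starts earlier, then $\ell(p) - p \leq 6$, as $f$ does not recur, and so $p \leq 4$. The displayed prefix shows that there is no such power.

In \eqref{self} we have $j \geq \lfloor p/3 \rfloor + 2$. We also have $j \leq 6$, since $f$ does not recur. So $p \leq 14$, and $11$ occurs at position $p$, which forces $p = 7$. But then $j \geq 4$, while $\tau[7..11) = 1101 \neq 1100$.

\medskip\noindent\emph{Case 3: $k = 3$ and $\alpha = 2$.}
A ternary squarefree word with no palindrome of length 3 has period 3. So after renaming the letters we may assume that $f = 010$ is in $Z$. The word $\mathbf v$ contains $102$, and hence its second image $0121 \cdot 012021 \cdot 02$. Let $\tau$ be $010$ followed by a suffix of $\mathbf v$ that begins with $2101202102$. The next letter must be $0$, so
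\[ \tau = 01021012021020\cdots, \]
and $f$ occurs only at position 0. Put
\[ g_1 = \tau[1..6) = 10210, \qquad g_2 = \tau[2..12) = 0210120210. \]
These words force their left context:
\begin{quote}
($*$) For $j \in \{1,2\}$, an occurrence of $g_j$ in a squarefree ternary word, with at least $j$ letters before it, is preceded by $\tau[0..j)$.
\end{quote}
Indeed, $1g_1$ and $2g_1$ begin with squares, and so do $0g_2$, $02g_2$, $12g_2$ and $22g_2$. Finally, $1g_2$ begins with $g_1$.

We check that $\tau$ is squarefree. A square at position 0 would have period at most 2, since $f$ does not recur, and there is none. Suppose a square of period $p$ starts at position $j \in \{1,2\}$. The displayed prefix rules out $p < |g_j|$. So $g_j$ occurs at position $j + p$, and ($*$), applied inside the suffix of $\mathbf v$, produces $010$ there. This is impossible.

In \eqref{self} we have $j = p - i$, and $j \leq 2$ since $f$ does not recur. As $s$ begins with $010$, the word $\xi'$ ends with $2$. Therefore $2\,\tau[0..j)$ occurs in $\tau$ at position $p - 1$. The displayed prefix shows that $p \geq 8$ if $j = 1$, and $p \geq 13$ if $j = 2$. So the first half of the square, which equals $\tau[j..j+p)$ and lies in $\xi$, begins with $g_j$. By ($*$), it is preceded by $\tau[0..j)$. Hence $\tau[0..j+p) \in Z$. But the square ends after $s$, so $j + p > |s|$, contradicting the choice of $s$.
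\end{proof}

The escape also works from words that resemble $Z$ only near their end.

\begin{lemma}\label{robust}
In the situation of Lemma~\ref{exit}, let $\pi \in Z$ end with $s$. There is a word $\hat s \in Z$ ending with $\pi$ such that $X\y$ is $\alpha$-free whenever $X$ is a finite $\alpha$-free word that ends with $\hat s$ and does not contain $\pi b$.
\end{lemma}

\begin{proof}
Let $\hat s \in Z$ be a long word ending with $\pi$. Suppose the last $i$ letters of $X$ and the first $r$ letters of $\y$ form a power of period $p$. Then $r \geq 1$, and $i > |\hat s|$ because $\hat s\y$ is $\alpha$-free. If $i \geq p + |\pi|$, then $\pi b$ occurs $p$ places earlier, inside $X$. So $i < p + |\pi|$, and
\[ p > |\hat s| - |\pi|, \qquad r > \ell(p) - p - |\pi|. \]
Thus, by lengthening $\hat s$, we can make $p$ as large as we like.

If $\alpha$ is large, then $r - p$ also becomes as large as we like. So the power contains both the occurrence of $f$ in $s\y$ and its translate by $p$. This contradicts Lemma~\ref{exit}(c).

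Otherwise $f \in Z$. There is then a $G$, independent of $\hat s$, such that $f$ occurs in the $G$ letters preceding the suffix $\pi$. The translate of this occurrence by $p$ lies in $\y[p - |\pi| - G..p - |\pi|)$, which is part of the power since $r > p - |\pi|$. For large $p$ this again contradicts Lemma~\ref{exit}(c).
\end{proof}

\section{The least word over a finite alphabet}\label{least}

Throughout this section, $(k,\alpha)$ is admissible, and $\w$ is the lexicographically least infinite $\alpha$-free word over $\Sigma_k$ with a given prefix $v$. We make no assumption about backtracking.

\begin{theorem}\label{local}
Let $\z$ be a suffix of $\w$. If $\z$ is uniformly recurrent, or if $\liminf C_\z(n)/n^2 = 0$, then $\z$ is locally irreducible.
\end{theorem}

\begin{proof}
Write $\w = u\z$. Call a nonempty word $\hat s$ a \emph{door} if there is an infinite word $\y$ over $\Sigma_k$ with the following property: $X\y$ is $\alpha$-free whenever $X$ is $\alpha$-free, ends with $\hat s$, and has all its factors of length at most $|\hat s| + 1$ in $\Fac(\w)$.

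We first show that every minimal language $Z \subseteq \Fac(\z)$ contains a door. Take $s$, $\y$ and $b$ from Lemma~\ref{exit}. By Lemma~\ref{robust}, it is enough to find $\pi \in Z$ ending with $s$ such that $\pi b \notin \Fac(\w)$. If $\z$ is uniformly recurrent, then $Z = \Fac(\z)$, and any $\pi \in Z$ of length $|u| + |s|$ ending with $s$ will do.

In the other case, suppose there is no such $\pi$. Then every word of $Z$ ending with $s$ is right special in $\w$, since it is followed both by $b$ and by a letter that continues it in $Z$. Take a uniformly recurrent word with language $Z$. Two of its factors of length $n$ are different if their starting positions differ by $d \geq 1$ with $\ell(d) \leq n$, because the word is $\alpha$-free. Since $s$ occurs with bounded gaps, there is a $\delta > 0$ such that, for all large $n$, at least $\delta n$ words of length $n$ in $Z$ end with $s$. So $C_\w(n+1) - C_\w(n) \geq \delta n$ for all large $n$. As $C_\w(n) \leq C_\z(n) + |u|$, this contradicts the hypothesis.

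The factors of $\z$ that contain no door therefore form a set that is closed under taking factors and contains no minimal language. This set is finite. Choose $D$ so that every factor of $\z$ of length $D - 1$ contains a door.

Now let $n$ be large, and let $x$ be as in Definition~\ref{def}. By Lemma~\ref{suffix}, the word $ux$ is $\alpha$-free, and its factors of length at most $D$ are factors of $\w$. Its last $D - 1$ letters contain a door. Let $X$ be the prefix of $ux$ ending with this door. Then $X$ has an infinite $\alpha$-free extension over $\Sigma_k$. This extension begins with $u\,\z[0..n)\,x[n]$, and so with $v$. Since $\w$ is least, $x[n] \geq \z[n]$.
\end{proof}

We will use the fact that an $\alpha$-free morphic word has complexity $O(n \log n)$. This follows from three published results. First, every morphic word is a letter-to-letter image of a fixed point $h^\omega(c)$ of a nonerasing morphism \cite[Sections 7.5 and 7.7]{AS}; this fixed point is $\alpha$-free if its image is. Second, such a fixed point has complexity $O(n \log n)$ unless it has arbitrarily long factors made up of letters $c'$ for which $|h^i(c')|$ is bounded \cite{Pansiot}. Third, if it has such factors, then it contains repetitions of arbitrarily large exponent \cite{ER}.

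\begin{theorem}\label{main}
Let $(k,\alpha)$ be admissible, and let $\z$ be any suffix of the lexicographically least infinite $\alpha$-free word over $\Sigma_k$ with a given prefix.
\begin{enumerate}[(a)]
\item The word $\z$ is not of the form $g(h^\omega(c))$, where $g$ and $h$ are morphisms over finite alphabets and $h^\omega(c)$ is recurrent.
\item If $\z$ is recurrent, then $C_\z(n)/n \to \infty$. In particular, $\z$ is not a recurrent automatic word.
\item If $\alpha$ is large and $\z$ is recurrent, then $\liminf C_\z(n)/n^2 > 0$, and $\z$ is neither uniformly recurrent nor morphic.
\end{enumerate}
\end{theorem}

\begin{proof}\ %
\begin{enumerate}[(a)]
\item Suppose $\z = g(h^\omega(c))$ with $h^\omega(c)$ recurrent. Then $\z$ is recurrent and has complexity $O(n \log n)$, so it is locally irreducible by Theorem~\ref{local}. Choose $r$ so that $c$ occurs twice in $h^r(c)$, and put $L_i = |g(h^i(c))|$. The prefix of $\z$ of length $L_i$ occurs again at a position between $L_i$ and $L_{i+r}$. The numbers $L_i$ tend to infinity and grow at most exponentially, so $\liminf L_{i+r}/L_i < \infty$. Hence $\rho(\z) < \infty$, contradicting Theorem~\ref{conflict}.

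\item If $\liminf C_\z(n)/n < \infty$, then $\z$ is locally irreducible by Theorem~\ref{local}, and this contradicts Theorem~\ref{conflict}. Automatic words have complexity $O(n)$ \cite[Section 10.3]{AS}.

\item By Theorem~\ref{conflict}, the word $\z$ is not locally irreducible. So it satisfies neither hypothesis of Theorem~\ref{local}, and its complexity is too large for it to be morphic. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{ternary}
No suffix of the lexicographically least infinite ternary squarefree word with a given prefix is of the form $h^\omega(c)$. The same holds for binary cubefree words, and more generally for binary $\alpha$-free words with $\alpha > 7/3$.
\end{corollary}

\begin{proof}
In these words every letter occurs infinitely often. A fixed point $h^\omega(c)$ in which $c$ occurs twice is recurrent, so Theorem~\ref{main}(a) applies.
\end{proof}

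Admissibility cannot be weakened. There is no infinite binary squarefree word, and for $2^+ \leq \alpha \leq 7/3$ the least binary $\alpha$-free word is $001001\overline{\mathbf t}$ \cite{ACS,RSS}.

\section{More about the greedy words over \texorpdfstring{$\N$}{N}}\label{more}

Let $\w_\alpha$ be the lexicographically least infinite $\alpha$-free word over $\N$. Each of its letters is the least one that does not complete a power. Guay-Paquet and Shallit \cite{GPS} asked whether $\w_\alpha$ needs infinitely many letters when $\alpha$ is fractional. We first restate this as a question about recurrence.

\begin{theorem}\label{equiv}
For large $\alpha$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\w_\alpha$ contains infinitely many distinct letters;
\item $\w_\alpha$ is recurrent;
\item $\w_\alpha$ has a recurrent suffix.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose a letter $c$ first appears at position $n$. All earlier letters are smaller. A power that contains position $n$ must contain a second $c$, so by induction the next $n$ letters repeat $\w_\alpha[0..n)$. Thus (a) implies (b), which trivially implies (c). If (a) fails, then $\w_\alpha$ is locally irreducible with $D = 1$, and (c) fails by Lemma~\ref{suffix} and Theorem~\ref{conflict}.
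\end{proof}

Something like $\alpha \geq 2$ is needed here. Pudwell and Rowland \cite{PR} showed that the least word over $\N$ avoiding powers of exponent exactly $27/23$ is an automatic word over three letters.

Finally, we show unconditionally that no fixed finite alphabet serves for all exponents. Call a word of length $\ell(p) - 1$ with period $p$ a \emph{near-power}, and call its $p$th letter its \emph{connector}. Prefixing a near-power with its connector produces a power.

\begin{lemma}\label{connector}
Let $\alpha \geq 3$. Two near-powers of different periods that start at the same position of an $\alpha$-free word have different connectors.
\end{lemma}

\begin{proof}
Let the periods be $p < p'$. If $\ell(p) > p + p'$, then by the theorem of Fine and Wilf \cite{FW} the shorter near-power has period $\gcd(p,p')$. The longer one would then have this period too, and so would contain a power. Hence $\ell(p) \leq p + p' < \ell(p') - p'$. It follows that the shorter near-power occurs again $p'$ places later, where it is preceded by the connector of the longer one. So the connectors differ.
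\end{proof}

\begin{theorem}\label{letters}
For real $\alpha > 2$, the word $\w_\alpha$ contains at least $\lfloor \alpha \rfloor - 1$ distinct letters.
\end{theorem}

\begin{proof}
We may assume $\alpha \geq 3$. Write $\w = \w_\alpha$, and suppose that its letters are $0, \ldots, k-1$ with $k < \lfloor \alpha \rfloor - 1$. For each position $n$ and each $c < \w[n]$, fix a power $\w[\sigma..n)\,c$ and a period for it. We call this an \emph{obstruction} that \emph{starts} at $\sigma$, \emph{ends} at $n$, and \emph{covers} the positions $\sigma, \ldots, n$. Its connector $\kappa$ is that of the near-power $\w[\sigma..n)$. By Lemma~\ref{connector}, an obstruction is determined by $\sigma$ and $\kappa$. Call it \emph{regular} if $\sigma = 0$ or $\kappa < \w[\sigma - 1]$.

Suppose that all obstructions ending before $n$ are regular, and let $i \leq n$. At most $k + \sum_{j<i} \w[j]$ of them start at or before $i$, and exactly $\sum_{j<i} \w[j]$ of them end before $i$. So
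\begin{equation}\label{cover}
\text{at most $k$ of the obstructions ending before $n$ cover $i$.}
\end{equation}

We claim that every obstruction is regular. If not, take an irregular one whose end $n$ is least, with start $\sigma$ and period $p$. Since $\w$ is $\alpha$-free, $\w[\sigma - 1]$ differs from the connector, and so
\[ \w[\sigma-1] < \w[\sigma + p - 1]. \]
The interval $[\sigma, n)$ contains $k + 1$ disjoint intervals of length $p$. By \eqref{cover} with $i = \sigma$, one of them, say $I$, is such that every obstruction ending in $I$ starts after $\sigma$.

Translate the near-power of each such obstruction to the left by a multiple of $p$, so that it starts at a position $\sigma'$ with $\sigma < \sigma' \leq \sigma + p$. It still lies in $\w[\sigma..n)$, and its connector $\kappa'$ satisfies $\kappa' < \w[\sigma' - 1]$. Different obstructions give different pairs $(\sigma', \kappa')$. Indeed, equal pairs imply equal periods by Lemma~\ref{connector}, and hence ends that are congruent modulo $p$, and hence the same obstruction.

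There are $\sum_{j \in I} \w[j]$ obstructions ending in $I$, and by periodicity this is also the number of possible pairs. So every pair occurs, including $(\sigma + p, \w[\sigma - 1])$. Translating once more gives a near-power that starts at $\sigma$ and has connector $\w[\sigma - 1]$. Then $\w$ contains a power, and this contradiction proves the claim. By \eqref{cover}, no position is covered by more than $k$ obstructions.

On the other hand, we show by induction on $r$ that there is an $L_r$ such that every interval of length $L_r$ contains a position covered by $r$ obstructions ending in that interval. Take $L_0 = 1$. Consider an interval in which only obstructions of length at most $L_r + 1$ end. There each letter is a fixed function of the preceding $L_r$ letters, so $\w$ becomes periodic, with bounded period and after a bounded delay. Such an interval therefore has length less than some constant $L$.

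So every interval of length $L$ contains the end $n$ of a longer obstruction. This obstruction covers the $L_r$ positions before $n$, and one of those is covered by $r$ further obstructions ending before $n$. Thus we can take $L_{r+1} = L + L_r$. The case $r = k + 1$ is a contradiction.
\end{proof}

\section{Further questions}\label{further}

Our main theorem depends on recurrence. It leaves open the possibility that the least ternary squarefree word is morphic because arbitrarily late in it there appear factors that occur only finitely often. By Theorem~\ref{main}(b), this is the only way it could be automatic. Can a locally irreducible word be of this kind? If not, then Theorems~\ref{conflict} and~\ref{local} would show that the word is not automatic, and Theorem~\ref{equiv} would show that $\w_\alpha$ always needs infinitely many letters. We have no proof, and such words may well exist for suitable prefixes.

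For squares and overlaps, Theorem~\ref{conflict} also leaves room for recurrent, locally irreducible words with superlinear complexity and slowly returning prefixes. We do not know whether there are any. Exponents below 2 seem to need different ideas, since a near-power then no longer repeats the whole of its first period.

\begin{thebibliography}{99}

\bibitem{ACS} J.-P. Allouche, J. Currie, and J. Shallit. Extremal infinite overlap-free binary words. \emph{Electron. J. Combin.} \textbf{5} (1998), \#R27.

\bibitem{AS} J.-P. Allouche and J. Shallit. \emph{Automatic Sequences: Theory, Applications, Generalizations}. Cambridge University Press, 2003.

\bibitem{Berera} S. Berera, A. G\'omez-Colunga, J. Lakerdas-Gayle, J. L\'opez, M. Matin, D. Roebuck, E. Rowland, N. Scully, and J. Whidden. The lexicographically least square-free word with a given prefix. \emph{Electron. J. Combin.} \textbf{30} (2023), \#P3.11.

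\bibitem{Berstel} J. Berstel. \emph{Axel Thue's Papers on Repetitions in Words: a Translation}. Publications du LaCIM 20, Universit\'e du Qu\'ebec \`a Montr\'eal, 1995.

\bibitem{ER} A. Ehrenfeucht and G. Rozenberg. Repetition of subwords in D0L languages. \emph{Inform. and Control} \textbf{59} (1983), 13--35.

\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 109--114.

\bibitem{GPS} M. Guay-Paquet and J. Shallit. Avoiding squares and overlaps over the natural numbers. \emph{Discrete Math.} \textbf{309} (2009), 6245--6254.

\bibitem{OEIS} OEIS Foundation. \emph{The On-Line Encyclopedia of Integer Sequences}. \url{https://oeis.org}.

\bibitem{Pansiot} J.-J. Pansiot. Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es. In \emph{ICALP 1984}, Lecture Notes in Comput. Sci. 172, Springer, 1984, 380--389.

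\bibitem{PS} E. A. Petrova and A. M. Shur. Transition property for cube-free words. arXiv:1812.11119.

\bibitem{PR} L. Pudwell and E. Rowland. Avoiding fractional powers over the natural numbers. \emph{Electron. J. Combin.} \textbf{25} (2018), \#P2.27.

\bibitem{RSS} N. Rampersad, J. Shallit, and A. Shur. Fife's theorem for $(7/3)$-powers. arXiv:1104.3500.

\bibitem{RS} E. Rowland and J. Shallit. Avoiding $3/2$-powers over the natural numbers. \emph{Discrete Math.} \textbf{312} (2012), 1282--1288.

\bibitem{Rukavicka} J. Rukavicka. Transition property for $\alpha$-power free languages with $\alpha \geq 2$ and $k \geq 3$ letters. arXiv:2001.02184.

\bibitem{Shur} A. M. Shur. On ternary square-free circular words. \emph{Electron. J. Combin.} \textbf{17} (2010), \#R140.

\end{thebibliography}

\end{document}
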